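\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\spc}{\ensuremath{\mathrm{spin}^c}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\allowdisplaybreaks

\begin{document}

\title[The \spc\ Dirac operator without the Einstein condition]{Eigenvalue Estimates of the \spc\ Dirac Operator on K\"ahler Manifolds without the Einstein Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 53C25, 53C55, 58J50}

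\begin{abstract}
We bound the spectrum of the \spc\ Dirac operator from below in terms of the scalar curvature, on every compact K\"ahler manifold whose auxiliary line bundle is a power of the canonical bundle with exponent between $-1$ and $1$. This removes the Einstein assumption from the estimate of R.~Nakad and M.~Pilca with no loss in the constant, and contains both inequalities of K.-D.~Kirchberg. We determine all limiting manifolds. We also extend the estimate to arbitrary \spc\ structures with arbitrary connections.
\end{abstract}

\maketitle

\section{Introduction}

On a compact spin manifold, positive scalar curvature $S$ forces a gap in the spectrum of the Dirac operator $D$. The optimal size of this gap was found by Th.~Friedrich \cite{fr1}. For a K\"ahler metric of complex dimension $m$ the gap is larger: by results of K.-D.~Kirchberg \cite{k86,k90}, every eigenvalue $\lambda$ of $D^2$ satisfies
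\begin{equation}\label{kirch}
\lambda\ge\frac{m+1}{4m}\inf_M S\quad(m\text{ odd}),\qquad
\lambda\ge\frac{m}{4(m-1)}\inf_M S\quad(m\text{ even}).
\end{equation}
The manifolds realizing equality were classified by Friedrich \cite{fr93} for $m=2$ and by A.~Moroianu \cite{m95,m99} in higher dimensions; see also M.~Pilca \cite{pilca}.

A K\"ahler manifold need not be spin, but it always carries \spc\ structures. The operator $D$ then depends on a connection $A$ on the auxiliary line bundle $L$, and the curvature $F_A$ enters the estimates. M.~Herzlich and Moroianu \cite{hm} obtained the \spc\ version of Friedrich's inequality. O.~Hijazi, S.~Montiel and F.~Urbano \cite{hmu} found K\"ahlerian Killing spinors for the structures $L=\mathcal L^q$, where $\mathcal L^p=K_M$ and $p+q$ is even. For these structures, with $|q|\le p$, R.~Nakad and Pilca \cite[Theorem~1.1]{np} proved
\begin{equation}\label{NP}
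\lambda\ge\Big(1-\frac{q^2}{p^2}\Big)(m+1)^2
\end{equation}
on \emph{K\"ahler--Einstein} manifolds with $S=4m(m+1)$, and characterized equality by the existence of a K\"ahlerian Killing spinor. The Einstein condition is what allows them to control the Clifford action of $F_A$. Recently E.~Correa, L.~Almeida and S.~Wainer \cite[Problem~1.1]{caw} asked which bounds hold if this condition is dropped and $L$ is arbitrary. They gave a bound for invariant metrics and connections on flag manifolds, which is weaker than \eqref{NP} where both apply.

In this paper we show that the Einstein condition is not needed. For any K\"ahler metric, with Ricci form $\rho$, the induced connection on $\mathcal L^q$ has curvature $i\frac qp\rho$. We therefore consider \spc\ structures with $F_A=i\theta\rho$, where $\theta$ is a real constant. For $\theta\in(-1,1)$ we set
\begin{equation}\label{nu}
t=\frac{1+\theta}2,\qquad u=\frac{1-\theta}2,\qquad
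\nu=\max\Big\{\frac{\lfloor (m+1)t\rfloor}{t},\ \frac{\lfloor (m+1)u\rfloor}{u}\Big\}.
\end{equation}
Then $m\le\nu\le m+1$. Moreover $\nu=m+1$ exactly when $(m+1)t\in\Z$, and $\nu=m$ exactly when $mt\in\Z$. All manifolds are connected, and $m\ge2$. Our main result is the following.

\begin{thm}\label{main}
Let $(M^{2m},g,J)$ be a compact K\"ahler manifold of positive scalar curvature, endowed with a \spc\ structure such that $F_A=i\theta\rho$, $|\theta|<1$. Then every eigenvalue $\lambda$ of $D^2$ satisfies
\begin{equation}\label{est}
\lambda\ \ge\ \frac{\nu}{4(\nu-1)}(1-\theta^2)\inf_MS\ \ge\ \frac{m+1}{4m}(1-\theta^2)\inf_MS .
\end{equation}
\end{thm}

For $S=4m(m+1)$ and $\theta=q/p$, the last term is the right-hand side of \eqref{NP}. The middle term is strictly larger unless $(m+1)t\in\Z$. For $\theta=0$ it gives both inequalities \eqref{kirch}.

We also find all cases of equality. By a \emph{twistor space} we mean the twistor space of a compact quaternionic K\"ahler manifold of positive scalar curvature, with its K\"ahler--Einstein metric. Projective spaces carry the Fubini--Study metric, and metrics are taken up to scale.

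\begin{thm}\label{class}
Under the assumptions of Theorem~\ref{main}, the first inequality in \eqref{est} is an equality for some eigenvalue if and only if one of the following holds:
\begin{enumerate}[\rm(a)]
\item $M$ is $\CP^m$ or a twistor space;
\item the universal cover of $M$ is $N\times\C$, where $N$ is $\CP^{m-1}$ or a twistor space, and $M$ carries a nonzero spinor whose lift is the product of a K\"ahlerian Killing spinor on $N$ and a parallel spinor on $\C$;
\item $|\theta|=1-\frac2m$ and $M$ is the complex quadric with a symmetric metric (for $m=2$, a product of two round spheres of arbitrary radii).
\end{enumerate}
One has $\nu=m+1$ in case {\rm(a)} and $\nu=m$ in cases {\rm(b)} and {\rm(c)}.
\end{thm}

In particular, for $|q|<p$ the limiting manifolds of \eqref{NP} are exactly those in (a). The first bound in \eqref{est} is attained precisely when $(m+1)t$ or $mt$ is an integer. For the other values of $\theta$ we do not determine the best constant; see Remark~\ref{open}.

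Finally, we remove the assumption on $F_A$, which answers the question of \cite{caw} on all compact K\"ahler manifolds. For a real $2$-form $\eta$, let $\eta'$ and $\eta''$ be its $J$-invariant and $J$-anti-invariant parts, and let $\tr\eta=\langle\eta,\Omega\rangle$, where $\Omega$ is the K\"ahler form. Put $\|\eta\|_1=\sum_a|\eta_a|$, where $\eta=\sum_a\eta_a\,v_{2a-1}\wedge v_{2a}$ in a suitable orthonormal basis.

\begin{thm}\label{general}
Let $(M^{2m},g,J)$ be a compact K\"ahler manifold with any \spc\ structure and any unitary connection $A$ on $L$, and write $F_A=if$. For any $\theta\in(-1,1)$, set
\[
W_\theta=S-2\theta\tr f-2\Big\|f'-\theta\rho+\frac{1+\theta^2}{1-\theta^2}\,f''\Big\|_1 .
\]
Then every eigenvalue $\lambda$ of $D^2$ satisfies
\begin{equation}\label{gen1}
\lambda\ge\frac{m+1}{4m}\inf_MW_\theta .
\end{equation}
If $f$ is of type $(1,1)$, then moreover
\begin{equation}\label{gen2}
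\lambda\ge\frac{\nu}{4(\nu-1)}\inf_MW_\theta\qquad\text{and}\qquad
\lambda\ge\frac{m+1}{4m}\,\mu_1\big(4(1-\theta^2)\Delta+W_\theta\big),
\end{equation}
where $\Delta\ge0$ is the Laplacian on functions and $\mu_1$ denotes the lowest eigenvalue.
\end{thm}

If $f=\theta\rho$, then $W_\theta=(1-\theta^2)S$. So the weaker bound in \eqref{est} also holds with $\mu_1(4\Delta+S)$ in place of $\inf_M S$. For $\theta=0$, \eqref{gen1} reads
\[
\lambda\ge\frac{m+1}{4m}\inf_M\big(S-2\|f\|_1\big).
\]
This is the bound of \cite{caw} multiplied by $\frac{m+1}m$, with no homogeneity assumption. On K\"ahler manifolds it also improves the bound $\frac{m}{2(2m-1)}\inf_M(S-2\sqrt m\,|f|)$ that follows from \cite{hm}.

The proofs start from the two refined Schr\"odinger--Lichnerowicz formulas, for the holomorphic and the antiholomorphic part of $\nabla$, which are used in \cite{k10,np}. Each of them contains the Clifford action of $\rho$. When $F_A=i\theta\rho$, this action cancels in their convex combination with weights $u$ and $t$. We combine the resulting identity with the K\"ahlerian twistor decomposition and with Kirchberg's pairing of eigenspinors in adjacent degrees \cite{k90,hij,pilca}. If $f''\neq0$ there is no such pairing, and we replace it by a weighted sum over all degrees. For the limiting case we adapt Moroianu's argument on the eigenvalues of the Ricci tensor \cite{m97,pilca} and the cone construction \cite{baer,m95,hmu}. The extreme degrees require Mori theory. At that point only, and only if $M$ is not known to be projective, we use a theorem from the preprint \cite{ou} of W.~Ou. Theorems~\ref{main} and~\ref{general} do not depend on it.

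\section{Preliminaries and notation}

We follow the sign conventions of \cite{np} and refer to \cite{book} for background. Thus $\Omega=g(J\cdot,\cdot)$, $\rho=\Ric(J\cdot,\cdot)$, $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $X^\pm=\frac12(X\mp iJX)$ and $\tr\rho=S/2$. Tensors are extended complex linearly. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm of spinors.

Let $\{e_a,Je_a\}_{a=1}^m$ be a local orthonormal frame, parallel at the point of computation, and let $Z_a=\frac1{\sqrt2}(e_a-iJe_a)$. Indices $a$ and $\bar a$ stand for $Z_a$ and $\bar Z_a$, and repeated indices $a,b,c,d$ are summed. For $Z\in T^{1,0}M$ put
\[
\eps(Z)=\tfrac1{\sqrt2}Z\cdot{},\qquad \iota(\bar Z)=-\tfrac1{\sqrt2}\bar Z\cdot{},\qquad \eps_a=\eps(Z_a),\qquad\iota_a=\iota(\bar Z_a)=\eps_a^* .
\]
The spinor bundle splits as $\Sigma M=\bigoplus_{r=0}^m\Sigma_rM$, where $\Sigma_rM=\Lambda^rT^{1,0}M\otimes\Sigma_0M$, and $\eps$, $\iota$ are exterior multiplication and contraction. Hence
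\[
\iota_a\eps_b+\eps_b\iota_a=\delta_{ab},\qquad \eps_a\iota_a=r,\qquad\iota_a\eps_a=m-r\qquad\text{on }\Sigma_rM .
\]
We call $r$ the degree. Write $F_A=if$. Since $(\Sigma_0M)^2=K_M\otimes L$, the line bundle $\Sigma_0M$ has curvature $\frac i2(\rho+f)$. The curvature of $\Sigma M$ therefore satisfies
\begin{equation}\label{curv}
\cR_{a\bar b}=R_{a\bar bc\bar d}\,\eps_d\iota_c+\tfrac i2(\rho+f)(Z_a,\bar Z_b).
\end{equation}
Here $R_{a\bar bc\bar d}=g(R_{Z_a,\bar Z_b}Z_c,\bar Z_d)$ is symmetric in $a,c$ and in $b,d$, and $R_{a\bar ac\bar d}=\Ric_{c\bar d}$.

The Dirac operator is $D=D^++D^-$, where $D^+=\sqrt2\,\eps_a\nabla_{\bar a}$ and $D^-=-\sqrt2\,\iota_a\nabla_a$ are adjoint to each other. Clifford multiplication by $f'$ preserves the degree, while $f''$ changes it by $\pm2$. So the Schr\"odinger--Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14S+\frac i2f\cdot{}$ splits into
\begin{equation}\label{SL}
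D^+D^-+D^-D^+=\nabla^*\nabla+\tfrac14S+\tfrac i2f'\cdot{},\qquad (D^+)^2+(D^-)^2=\tfrac i2f''\cdot{}.
\end{equation}
For a real $2$-form $\eta$, the Hermitian endomorphism $i\eta\cdot{}$ has eigenvalues $\sum_a\pm\eta_a$, so that
\begin{equation}\label{norm}
i\eta\cdot{}\ge-\|\eta\|_1 .
\end{equation}

The Laplacian $\nabla^*\nabla$ is the sum of $\nabla^{1,0*}\nabla^{1,0}=-\nabla_{\bar a}\nabla_a$ and $\nabla^{0,1*}\nabla^{0,1}=-\nabla_a\nabla_{\bar a}$. From \eqref{curv} and $i\rho\cdot{}=\frac12S-2\Ric_{c\bar d}\,\eps_d\iota_c$ we obtain their difference:
\begin{equation}\label{diff}
\nabla^{1,0*}\nabla^{1,0}-\nabla^{0,1*}\nabla^{0,1}=\cR_{a\bar a}=-\tfrac i2\rho\cdot{}-\tfrac12\tr f .
\end{equation}

The K\"ahlerian twistor operator acts on $\varphi\in\Gamma(\Sigma_rM)$ by
\[
T_a\varphi=\nabla_a\varphi+\frac{\eps_aD^-\varphi}{\sqrt2\,(m-r+1)},\qquad
T_{\bar a}\varphi=\nabla_{\bar a}\varphi-\frac{\iota_aD^+\varphi}{\sqrt2\,(r+1)} .
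\]
Since $\iota_aT_a\varphi=0$ and $\eps_aT_{\bar a}\varphi=0$, we have
\begin{equation}\label{tw}
|\nabla^{1,0}\varphi|^2=\sum_a|T_a\varphi|^2+\frac{|D^-\varphi|^2}{2(m-r+1)},\qquad
|\nabla^{0,1}\varphi|^2=\sum_a|T_{\bar a}\varphi|^2+\frac{|D^+\varphi|^2}{2(r+1)} .
\end{equation}

Suppose that $f''=0$. Then $(D^\pm)^2=0$, and $D^2$ preserves the degree and commutes with $D^\pm$. Let $\lambda>0$ be an eigenvalue of $D^2$, let $\varphi$ be a nonzero eigenspinor of the lowest possible degree $s-1$, and put $\psi=\lambda^{-1/2}D^+\varphi$. Then $1\le s\le m$ and
\begin{equation}\label{pair}
D^-\varphi=0,\qquad D^+\varphi=\sqrt\lambda\,\psi,\qquad D^-\psi=\sqrt\lambda\,\varphi,\qquad D^+\psi=0,\qquad\|\varphi\|=\|\psi\| .
\end{equation}
We call a nonzero solution $(\varphi,\psi)\in\Gamma(\Sigma_{s-1}M)\times\Gamma(\Sigma_sM)$ of \eqref{pair} an \emph{eigenpair of type $s$}.

The conjugate bundle $\overline{\Sigma M}$ is the spinor bundle of a \spc\ structure with curvature $-F_A$ and the same spectrum. Conjugation sends degree $r$ to degree $m-r$ and type $s$ to type $m+1-s$. If $f=\theta\rho$, it exchanges $t$ and $u$.

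Finally, let $N$ be a K\"ahler--Einstein manifold of complex dimension $k$, normalized by $\Ric=(k+1)g$. A \emph{K\"ahlerian Killing spinor of type $s$} is a section $\varphi+\psi$ of $\Sigma_{s-1}N\oplus\Sigma_sN$ such that, for all vectors $X$,
\begin{equation}\label{KK}
\nabla_X\varphi=\iota(X^-)\psi,\qquad\nabla_X\psi=-\eps(X^+)\varphi .
\end{equation}
It satisfies $D\varphi=\sqrt2\,s\psi$ and $D\psi=\sqrt2\,(k+1-s)\varphi$. Hence it is an eigenspinor of $D^2$ with eigenvalue $2s(k+1-s)$.

\section{Eigenvalue estimates for the \spc\ Dirac operator on K\"ahler manifolds}

In this section $f$ is arbitrary, $\theta\in(-1,1)$ is a parameter, $t$ and $u$ are given by \eqref{nu}, and $n=m+1$. We define
\[
V=\tfrac14(S-2\theta\tr f)+\tfrac i2(f'-\theta\rho)\cdot{},\qquad
\cT(\varphi)=\int_M\sum_a\big(2u|T_a\varphi|^2+2t|T_{\bar a}\varphi|^2\big).
\]
The endomorphism $V$ preserves the degree. If $f''=0$, then $V\ge\frac14W_\theta$ by \eqref{norm}. If $f=\theta\rho$, then $V$ is the \emph{function} $\frac14(1-\theta^2)S=tuS$.

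\begin{lem}\label{key}
Every $\varphi\in\Gamma(\Sigma_rM)$ satisfies
\begin{equation}\label{id}
\Big(1-\frac t{r+1}\Big)\|D^+\varphi\|^2+\Big(1-\frac u{n-r}\Big)\|D^-\varphi\|^2=\cT(\varphi)+(V\varphi,\varphi).
\end{equation}
\end{lem}

\begin{proof}
As $2u=1-\theta$ and $2t=1+\theta$, formula \eqref{diff} gives
\[
\nabla^*\nabla=2u\,\nabla^{1,0*}\nabla^{1,0}+2t\,\nabla^{0,1*}\nabla^{0,1}-\theta\big(\tfrac i2\rho\cdot{}+\tfrac12\tr f\big).
\]
Inserting this in \eqref{SL}, we obtain
\[
D^+D^-+D^-D^+=2u\,\nabla^{1,0*}\nabla^{1,0}+2t\,\nabla^{0,1*}\nabla^{0,1}+V .
\]
Now take the $L^2$ product with $\varphi$ and use \eqref{tw}.
\end{proof}

For $1\le s\le m$ let
\[
\nu_s=\min\Big\{\frac st,\ \frac{n-s}u\Big\}.
\]
The minimum is $s/t$ if $s\le nt$ and $(n-s)/u$ if $s\ge nt$. Hence $\max_s\nu_s=\nu$, and $\nu_s\le n$ with equality only for $s=nt$. Also, $\nu_s\ge m$ if and only if $mt\le s\le mt+1$, and $\nu_s>m$ if and only if $mt<s<mt+1$. This proves the properties of $\nu$ stated after \eqref{nu}.

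\begin{prop}\label{types}
Assume that $f''=0$ and $\inf_MW_\theta>0$. Then $D$ has trivial kernel, and the eigenvalue of any eigenpair of type $s$ satisfies
\[
\lambda\ge\frac{\nu_s}{4(\nu_s-1)}\inf_MW_\theta .
\]
\end{prop}

\begin{proof}
The homogeneous components of a harmonic spinor are annihilated by $D^\pm$, so they vanish by \eqref{id}. For an eigenpair of type $s$, \eqref{id} gives
\begin{equation}\label{two}
\Big(1-\frac ts\Big)\lambda\|\varphi\|^2=\cT(\varphi)+(V\varphi,\varphi),\qquad
\Big(1-\frac u{n-s}\Big)\lambda\|\psi\|^2=\cT(\psi)+(V\psi,\psi).
\end{equation}
Since $\cT\ge0$ and $V\ge\frac14W_\theta$, it follows that $(1-1/\nu_s)\lambda\ge\frac14\inf_MW_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $W_\theta=(1-\theta^2)S>0$. Every positive eigenvalue has an eigenpair of some type $s$, and $1<\nu_s\le\nu\le m+1$. So \eqref{est} follows from Proposition~\ref{types}.
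\end{proof}

\begin{Remark}
The range $|\theta|<1$ cannot be enlarged. If $|\theta|\ge1$ and $mt\in\Z$, the corresponding structure on $\CP^{m-1}$ has harmonic spinors. Products with large flat tori then have fixed scalar curvature and arbitrarily small positive eigenvalues. On the other hand, if $g$ is Einstein and $(m+1)t\notin\Z$, the estimates in each degree of \cite{k10} and \cite[Theorem~3.5]{np} can give more than \eqref{est}.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{general}]
\emph{The case $f''=0$.} The first inequality in \eqref{gen2} follows from Proposition~\ref{types}, and is trivial if $\inf_MW_\theta\le0$. For the second, let $\lambda>0$ and take an eigenpair of type $s$ with $\|\varphi\|=\|\psi\|=1$. Put $\Psi=\sqrt s\,\varphi+\sqrt{n-s}\,\psi$, so that $\|\Psi\|^2=n$, and apply $T$ and $\cT$ to $\Psi$ degree by degree. Adding the identities \eqref{two} with weights $s$ and $n-s$ gives
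\begin{equation}\label{sum}
\frac mn\,\lambda\|\Psi\|^2=\cT(\Psi)+(V\Psi,\Psi).
\end{equation}
With $\beta=\sqrt{\lambda/(2s(n-s))}$, the components $\Psi_{s-1}$ and $\Psi_s$ of $\Psi$ satisfy
\[
T_a\Psi=\nabla_a\Psi+\beta\,\eps_a\Psi_{s-1},\qquad T_{\bar a}\Psi=\nabla_{\bar a}\Psi-\beta\,\iota_a\Psi_s .
\]
Since $\iota_a=\eps_a^*$, it follows that $Z_a|\Psi|^2=\langle T_a\Psi,\Psi\rangle+\langle\Psi,T_{\bar a}\Psi\rangle$. By the Cauchy--Schwarz inequality, for each $a$ and almost everywhere,
\[
4\big|Z_a|\Psi|\big|^2\le\big(|T_a\Psi|+|T_{\bar a}\Psi|\big)^2\le\frac1{2tu}\big(2u|T_a\Psi|^2+2t|T_{\bar a}\Psi|^2\big).
\]
As $|d|\Psi||^2=2\sum_a|Z_a|\Psi||^2$ and $4tu=1-\theta^2$, we get $\cT(\Psi)\ge(1-\theta^2)\int_M|d|\Psi||^2$. Then \eqref{sum} gives the claim, with $|\Psi|$ as test function. If $\lambda=0$, the same argument applies to a harmonic spinor $\Psi$ of pure degree, for which $T\Psi=\nabla\Psi$ and \eqref{sum} holds by \eqref{id}.

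\smallskip
\emph{The general case.} Let $\psi=\sum_r\psi_r\ne0$ satisfy $D\psi=\mu\psi$, where $\mu^2=\lambda$. Put $\Phi=\frac i2f''\cdot{}$ and
\[
x_r=\|D^+\psi_r\|^2,\qquad y_r=\|D^-\psi_r\|^2,\qquad
G_r=\re(D^+\psi_{r-1},D^-\psi_{r+1})=\re(\Phi\psi_{r-1},\psi_{r+1}).
\]
The last equality comes from \eqref{SL}. Note that $x_m=y_0=0$, and that $G_r=0$ unless $1\le r\le m-1$. The equation $D^+\psi_{r-1}+D^-\psi_{r+1}=\mu\psi_r$ yields
\[
x_{s-1}+G_s=\mu\re(D^+\psi_{s-1},\psi_s)=\mu\re(\psi_{s-1},D^-\psi_s)=G_{s-1}+y_s .
\]
Together with the degree $r$ part of $D^2\psi=\lambda\psi$, this gives
\begin{equation}\label{rel}
x_{s-1}-y_s=G_{s-1}-G_s,\qquad \lambda\|\psi_r\|^2=x_r+y_r+G_{r-1}+G_{r+1}.
\end{equation}

Let $w_r=(u/t)^r$, $v_s=w_{s-1}/t=w_s/u$ and $\chi=\sum_r\chi_r$, where $\chi_r=\sqrt{w_r}\,\psi_r$. We multiply \eqref{id} for $\psi_r$ by $w_r$, drop $\cT$ and sum over $r$. Since
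\[
\frac1n-\frac ts=\frac{s-nt}{ns},\qquad\frac1n-\frac u{n-s}=-\frac{s-nt}{n(n-s)},
\]
the result is
\[
(V\chi,\chi)\le\frac mn\sum_{r=0}^mw_r(x_r+y_r)+\sum_{s=1}^mv_s\,\frac{s-nt}n\Big(\frac ts\,x_{s-1}-\frac u{n-s}\,y_s\Big).
\]
The same two identities show that
\[
(s-nt)\frac ts\le\frac{s-nt}n\le(s-nt)\frac u{n-s}.
\]
As $x_{s-1},y_s\ge0$, the last sum is therefore at most $n^{-2}\sum_sv_s(s-nt)(x_{s-1}-y_s)$. We insert \eqref{rel} and sum by parts, to obtain
\begin{equation}\label{gam}
\frac mn\,\lambda\|\chi\|^2\ge(V\chi,\chi)+2\sum_{r=1}^{m-1}\gamma_rw_rG_r,
\end{equation}
where
\[
2\gamma_r=\frac mn\Big(\frac ut+\frac tu\Big)-\frac{r+1-nt}{n^2t}+\frac{r-nt}{n^2u}
=\frac{m-1}n\Big(\frac ut+\frac tu\Big)+\frac1{n^2}\Big(\frac{m-r}t+\frac ru\Big).
\]
Now $\frac{m-r}t+\frac ru\le\frac m{\min(t,u)}\le2m\big(\frac ut+\frac tu\big)$, and $\frac{m-1}n+\frac{2m}{n^2}\le1$. Hence
\[
0\le\gamma_r\le\gamma:=\frac12\Big(\frac ut+\frac tu\Big)=\frac{1+\theta^2}{1-\theta^2}.
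\]

Since $w_r^2=w_{r-1}w_{r+1}$, we have $w_rG_r=\re(\Phi\chi_{r-1},\chi_{r+1})$. Choose signs $\sigma_r=\pm1$ inductively so that $\sigma_{r-1}\sigma_{r+1}G_r\le0$ for all $r$, and let $\tilde\chi=\sum_r\sigma_r\chi_r$. The right-hand side of \eqref{gam} is at least
\[
(V\chi,\chi)-2\gamma\sum_rw_r|G_r|=\big((V+\gamma\Phi)\tilde\chi,\tilde\chi\big).
\]
By \eqref{norm} we have $V+\gamma\Phi\ge\frac14W_\theta$. As $\|\tilde\chi\|=\|\chi\|\neq0$, this proves \eqref{gen1}.
\end{proof}

\section{Limiting manifolds}

We now prove Theorem~\ref{class}. We first describe the manifolds with K\"ahlerian Killing spinors, by the cone method of \cite{baer,m95}. The existence of such \spc\ spinors goes back to \cite{hmu}.

\begin{prop}\label{cone}
Let $N$ be a compact K\"ahler--Einstein manifold of complex dimension $k\ge1$ with $\Ric=(k+1)g$, endowed with a \spc\ structure such that $F_A=i\theta\rho$, $|\theta|<1$. Put $s=(k+1)t$. The following are equivalent:
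\begin{enumerate}[\rm(i)]
\item $s$ is an integer and $N$ carries a nonzero K\"ahlerian Killing spinor of type $s$;
\item $N$ is $\CP^k$ or a twistor space.
\end{enumerate}
On $\CP^k$ these spinors form a space of dimension $\binom{k+1}s$.
\end{prop}

\begin{proof}
The Fano manifold $N$ is simply connected. Let $p$ be its index and $\mathcal L^p=K_N$. Since $\Sigma_0N$ has curvature $it\rho$, the number $j=pt$ is an integer and $\Sigma_0N=\mathcal L^j$ with its Chern connection.

We recall the following facts \cite{bg}. The unit circle bundle $Y$ of $\mathcal L$ is simply connected and has a Sasaki--Einstein metric $g_Y$ over $(N,g/2)$. The cone $\widehat N=(\mathbb R_+\times Y,\,d\tau^2+\tau^2g_Y)$ is Ricci-flat and K\"ahler. It is the complement of the zero section in $\mathcal L$, with $\tau=|\cdot|^{p/(k+1)}$. Let $\zeta=(\tau\partial_\tau)^+$; this is $\frac{k+1}p$ times the holomorphic Euler field of $\mathcal L$. Identify vector fields on $N$ with their horizontal lifts. For $Z$ of type $(1,0)$ and any $X$, the Levi-Civita connection of $\widehat N$ satisfies
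\[
\widehat\nabla_XZ=\nabla_XZ-g(X,Z)\zeta,\quad\widehat\nabla_X\zeta=X^+,\quad
\widehat\nabla_\zeta Z=Z,\quad\widehat\nabla_\zeta\zeta=\zeta,\quad\widehat\nabla_{\bar\zeta}Z=\widehat\nabla_{\bar\zeta}\zeta=0 .
\]
Suppose that $s$ is an integer, and write a section of $\Lambda^sT^{1,0}\widehat N$ as $\psi+\zeta\wedge\varphi$, with $\varphi,\psi$ horizontal. It is parallel along the fibres if and only if $\varphi$ and $\psi$ are homogeneous of degree $-j$. This means that they are sections of $\Sigma_{s-1}N$ and $\Sigma_sN$. Its horizontal derivative is then
\[
\nabla_X\psi+\eps(X^+)\varphi+\zeta\wedge\big(\nabla_X\varphi-\iota(X^-)\psi\big).
\]
Thus the solutions of \eqref{KK} correspond to the parallel sections of $\Lambda^sT^{1,0}\widehat N$.

The cone over a compact manifold is flat or irreducible \cite{gallot}. By Berger's theorem, the holonomy group of $\widehat N$ is therefore trivial, $\mathrm{SU}(k+1)$ or $\mathrm{Sp}(\frac{k+1}2)$. It is trivial exactly when $N=\CP^k$. In that case $s=j$ is an integer, and the assertions are clear. For $k\ge2$, the cone is hyperk\"ahler exactly when $N$ is a twistor space \cite{bg,lebrun,m95}. The index of a twistor space is a multiple of $\frac{k+1}2$, so it equals $\frac{k+1}2$ unless $N=\CP^k$ \cite{ko}. Then $s=2j$ is even, and a power of the dual of the holomorphic symplectic form is a parallel section. Finally, $\mathrm{SU}(k+1)$ fixes no nonzero element of $\Lambda^s\C^{k+1}$ for $1\le s\le k$.
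\end{proof}

Assume from now on that the first inequality in \eqref{est} is an equality for an eigenvalue $\lambda$. Let $(\varphi,\psi)$ be a corresponding eigenpair, of type $s$. Proposition~\ref{types} gives $\nu_s=\nu$. The statement of Theorem~\ref{class} is invariant under conjugation, so we may assume that $\nu=s/t$.

The first identity in \eqref{two} shows that $T\varphi=0$, and that $S=\inf_MS$ wherever $\varphi\ne0$. In particular $\nabla^{1,0}\varphi=0$. Thus $\bar\varphi$ is a holomorphic section and its zero set is nowhere dense, so $S$ is constant. We rescale $g$ so that $S=2\nu(\nu-1)$, and we replace $\psi$ by $D^+\varphi/(\sqrt2\,s)$. Then $\lambda=2s(\nu-s)$, and $T\varphi=0$ together with $D^-D^+\varphi=\lambda\varphi$ gives
\begin{equation}\label{lim}
\nabla_a\varphi=0,\qquad\nabla_{\bar a}\varphi=\iota_a\psi,\qquad\iota_a\nabla_a\psi=-(\nu-s)\varphi .
\end{equation}
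Let $P=\Ric/\nu$, viewed as an endomorphism of $T^{1,0}M$. Its trace is $\nu-1$.

\begin{prop}\label{ricci}
If $s\ge2$ or $\nu=m+1$, then $P$ is an orthogonal projection of rank $\nu-1$. In particular, $\nu$ is an integer. Moreover
\begin{equation}\label{sys}
\nabla_X\varphi=\iota(X^-)\psi,\qquad\nabla_X\psi=-\eps(PX^+)\varphi,
\end{equation}
and $\iota(\bar Z)\varphi=\iota(\bar Z)\psi=0$ for all $Z\in\ker P$.
\end{prop}

\begin{proof}
We first show that $\nabla^{0,1}\psi=0$. If $\nu=m+1$, then also $\nu=(m+1-s)/u$. So $T\psi=0$ by \eqref{two}, and the claim follows from $D^+\psi=0$. If $s\ge2$, we use that the curvature is of type $(1,1)$:
\[
0=\eps_b\cR_{\bar a\bar b}\varphi=\eps_b\big(\iota_b\nabla_{\bar a}\psi-\iota_a\nabla_{\bar b}\psi\big)=(s-1)\nabla_{\bar a}\psi+\tfrac1{\sqrt2}\iota_aD^+\psi=(s-1)\nabla_{\bar a}\psi .
\]

By \eqref{curv} we have $\cR_{a\bar b}=R_{a\bar bc\bar d}\,\eps_d\iota_c-t\Ric_{a\bar b}$. The symmetries of $R$, together with $t\nu=s$ and $u\nu=\nu-s$, give
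\begin{equation}\label{contr}
\eps_b\cR_{a\bar b}=-sP_{a\bar b}\,\eps_b,\qquad\iota_a\cR_{a\bar b}=(\nu-s)P_{a\bar b}\,\iota_a .
\end{equation}
By \eqref{lim}, $\cR_{a\bar b}\varphi=\iota_b\nabla_a\psi$. The first identity in \eqref{contr} then yields $\nabla_a\psi=-P_{a\bar b}\eps_b\varphi$, which completes the proof of \eqref{sys}. Next, by \eqref{lim},
\[
\iota_a\cR_{a\bar b}\varphi=-\iota_b\iota_a\nabla_a\psi=(\nu-s)\iota_b\varphi,\qquad
\iota_a\cR_{a\bar b}\psi=-\nabla_{\bar b}(\iota_a\nabla_a\psi)=(\nu-s)\iota_b\psi .
\]
Since $\nu>s$, comparison with the second identity in \eqref{contr} gives
\begin{equation}\label{kill}
(P_{c\bar b}-\delta_{cb})\iota_c\varphi=0,\qquad(P_{c\bar b}-\delta_{cb})\iota_c\psi=0 .
\end{equation}
This proves the assertion about $\ker P$.

Differentiate the second equation of \eqref{kill} along $Z_a$, and use \eqref{sys} and the first equation. We find
\[
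(\nabla_aP)_{c\bar b}\,\iota_c\psi=(P_{c\bar b}-\delta_{cb})P_{a\bar d}\,\iota_c\eps_d\varphi=(P^2-P)_{a\bar b}\,\varphi .
\]
Because $d\rho=0$, we have $(\nabla_aP)_{c\bar b}=(\nabla_cP)_{a\bar b}$. Contracting with $(P^{l-1})_{b\bar a}$, we obtain for every $l\ge1$
\[
\tfrac1l\,Z_c(\tr P^l)\,\iota_c\psi=(\tr P^{l+1}-\tr P^l)\,\varphi .
\]
The function $\tr P$ is constant and $\varphi\neq0$ on a dense set. By induction, $\tr P^l=\nu-1$ for all $l\ge1$. Hence $\tr(P^2-P)^2=0$, and so $P^2=P$.
\end{proof}

In the remaining case the twistor equation only says that $\bar\varphi$ is a holomorphic section of a line bundle. We then use the divisibility of the canonical class instead.

\begin{prop}\label{extreme}
If $s=1$ and $\nu<m+1$, then $\nu=m$, and {\rm(b)} or {\rm(c)} of Theorem~\ref{class} holds.
\end{prop}

\begin{proof}
The holomorphic line bundle $H=\overline{\Sigma_0M}$ satisfies $c_1(M)=\nu\,c_1(H)$ in $H^2(M,\mathbb R)$. So the anticanonical degree of any curve is an integer multiple of $\nu\ge m$.

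\emph{$M$ is projective.} Since $S>0$, we have $c_1(K_M)\cdot[\Omega]^{m-1}<0$, and $K_M$ is not pseudoeffective. A compact K\"ahler manifold with this property is uniruled, by \cite{bdpp} in the projective case and by \cite{ou} in general. The general fibre $F$ of the rational quotient of $M$ is then a rationally connected projective manifold of positive dimension, with trivial normal bundle \cite{c81,c92}. By Mori's theorem \cite{kollar}, $F$ contains a rational curve $C$ with $0<-K_M\cdot C\le\dim F+1$. Hence $\dim F\ge m-1$. On a very free rational curve in $F$, the bundle $T^{1,0}M$ is an extension of a trivial bundle of rank at most one by an ample bundle, so $\Lambda^2T^{1,0}M$ is ample there. Such curves cover a dense subset of $M$. Therefore $H^{2,0}(M)=0$, and $M$ is projective by Kodaira's theorem.

\emph{The complex structure.} By the cone theorem \cite{kollar}, there is an extremal ray spanned by a rational curve $C$ with $0<-K_M\cdot C\le m+1<2\nu$. Thus $H\cdot C=1$, and $\nu=-K_M\cdot C$ is an integer. So $\nu=m$ and $\theta=\frac2m-1$. Let $\mathcal N$ be a nef divisor class that vanishes exactly on this ray. By Kleiman's criterion, $\mathcal A=H+l\mathcal N$ is ample for large $l$, and $K_M+m\mathcal A\equiv ml\mathcal N$ is nef but not ample. A projective manifold of dimension $m$ with such an ample divisor is a quadric or a $\CP^{m-1}$-bundle $P(E)$ over a smooth curve $B$; see \cite{fujita} and \cite[Section~7.2]{bs}.

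\emph{The metric.} A K\"ahler metric of constant scalar curvature is unique in its class up to automorphisms \cite{bb}. On the quadric, $g$ is therefore symmetric, and (c) holds.

If $P(E)$ carries such a metric, then $E$ is polystable. This is \cite[Theorem~1]{acgt} in genus at least two. In genus at most one it follows from the Lichnerowicz--Matsushima theorem: the algebra $\mathrm{End}(E)$ must be semisimple, so $E$ is a sum of simple, hence stable, bundles, and their slopes agree by Riemann--Roch. For polystable $E$, each K\"ahler class contains a metric covered by the product of $\CP^{m-1}$ and a surface of constant curvature \cite[Remark~1]{acgt}. By uniqueness, $g$ is of this form.

Let $Z$ be a local unit $(1,0)$-vector tangent to the second factor. That factor defines a parallel distribution, and $\nabla_Z\varphi=0$. Integration by parts gives
\[
\|\nabla_{\bar Z}\varphi\|^2=-(\cR_{Z,\bar Z}\varphi,\varphi)=t\,\Ric(Z,\bar Z)\|\varphi\|^2 .
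\]
So the curvature of $B$ is nonnegative. If it is positive, then $M=\CP^{m-1}\times\CP^1$. In this case $m$ divides $2$, and (c) holds with $m=2$. If it is zero, then $\varphi$ lifts to a spinor on $\CP^{m-1}\times\C$ which is parallel along $\C$. It is thus given by an antiholomorphic section of $\mathcal O(-1)$. These sections form a space of dimension $m$, and a K\"ahlerian Killing spinor is determined by its first component. By Proposition~\ref{cone}, each such section is therefore the first component of a K\"ahlerian Killing spinor of type $1$. Hence $\varphi+\psi$ is a spinor as in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Assume that equality holds. By Proposition~\ref{extreme} we may suppose that $s\ge2$ or $\nu=m+1$. Then Proposition~\ref{ricci} applies, and $\nu\in\{m,m+1\}$.

If $\nu=m+1$, then $P$ is the identity and \eqref{sys} is \eqref{KK}. Proposition~\ref{cone} gives (a).

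If $\nu=m$, the Ricci tensor has the constant eigenvalues $m$ and $0$, of complex multiplicities $m-1$ and $1$. By a theorem of V.~Apostolov, T.~Dr\u aghici and Moroianu \cite[Theorem~1]{adm}, a compact K\"ahler manifold whose Ricci tensor has two distinct constant nonnegative eigenvalues is covered by the product of two simply connected K\"ahler--Einstein manifolds. The universal cover of $M$ is thus $N\times\C$, where $N$ is compact with $\Ric=mg$. The lift of $\Sigma_0M$ has curvature $it\rho$, so it is pulled back from $N$. By Proposition~\ref{ricci}, the lifts of $\varphi$ and $\psi$ have degree zero in the direction of $\C$, are parallel along $\C$, and satisfy \eqref{KK} along $N$. As $s=mt$, Proposition~\ref{cone} gives (b).

Conversely, in case (a) normalize $S=2m(m+1)$. By Proposition~\ref{cone}, $s=(m+1)t$ is an integer and $2s(m+1-s)=\frac{m+1}m\,tuS$ is an eigenvalue. In case (b) normalize $S=2m(m-1)$. Then $s=mt$ is an integer. The K\"ahlerian Killing spinor on $N$ has type $s$, by the first identity in \eqref{contr} on $N$. So the given spinor has eigenvalue $2s(m-s)=\frac m{m-1}\,tuS$. In case (c) we may assume $t=1/m$, so that $\Sigma_0M=\mathcal O(-1)$. The conjugate $\varphi$ of a holomorphic section of $\mathcal O(1)$ satisfies $\nabla^{1,0}\varphi=0$. By \eqref{SL} and \eqref{diff}, it is an eigenspinor of $D^2$ with eigenvalue $tS=\frac m{m-1}\,tuS$. Since $4tu=1-\theta^2$, equality holds in all three cases.
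\end{proof}

\begin{Remark}\label{open}
Write $t=a/c$ in lowest terms, with $c\le m+1$, and let $\nu_0=c\lfloor(m+1)/c\rfloor$. On the product of $\CP^{\nu_0-1}$ with a flat torus of complex dimension $m+1-\nu_0$, the operator $D^2$ has the eigenvalue $\frac{\nu_0}{4(\nu_0-1)}(1-\theta^2)S$. So the best constant that can replace $\frac\nu{\nu-1}$ in \eqref{est} lies between $\frac\nu{\nu-1}$ and $\frac{\nu_0}{\nu_0-1}$. These two numbers agree when $c$ divides $m$ or $m+1$. Otherwise they differ by $O(m^{-2})$ for fixed $\theta$, and \eqref{est} is strict on each manifold by Theorem~\ref{class}. The exact value of the best constant in that case remains open.
\end{Remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{acgt} Apostolov V., Calderbank D.M.J., Gauduchon P., T\o nnesen-Friedman C.W., Extremal K\"ahler metrics on projective bundles over a curve, \emph{Adv. Math.} \textbf{227} (2011), 2385--2424.

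\bibitem{adm} Apostolov V., Dr\u aghici T., Moroianu A., A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues, \emph{Internat. J. Math.} \textbf{12} (2001), 769--789.

\bibitem{baer} B\"ar C., Real Killing spinors and holonomy, \emph{Comm. Math. Phys.} \textbf{154} (1993), 509--521.

\bibitem{bs} Beltrametti M.C., Sommese A.J., The adjunction theory of complex projective varieties, de Gruyter, Berlin, 1995.

\bibitem{bb} Berman R.J., Berndtsson B., Convexity of the $K$-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, \emph{J. Amer. Math. Soc.} \textbf{30} (2017), 1165--1196.

\bibitem{bdpp} Boucksom S., Demailly J.-P., P\u aun M., Peternell T., The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, \emph{J. Algebraic Geom.} \textbf{22} (2013), 201--248.

\bibitem{book} Bourguignon J.-P., Hijazi O., Milhorat J.-L., Moroianu A., Moroianu S., A spinorial approach to Riemannian and conformal geometry, European Mathematical Society, 2015.

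\bibitem{bg} Boyer C.P., Galicki K., Sasakian geometry, Oxford University Press, 2008.

\bibitem{c81} Campana F., Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact, \emph{Invent. Math.} \textbf{63} (1981), 187--223.

\bibitem{c92} Campana F., Connexit\'e rationnelle des vari\'et\'es de Fano, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{25} (1992), 539--545.

\bibitem{caw} Correa E.M., Almeida L., Wainer S., Weitzenb\"ock remainder spectrum on rational homogeneous varieties, arXiv:2603.14512.

\bibitem{fr1} Friedrich Th., Der erste Eigenwert des Dirac-Operators einer kompakten, Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung, \emph{Math. Nachr.} \textbf{97} (1980), 117--146.

\bibitem{fr93} Friedrich Th., The classification of $4$-dimensional K\"ahler manifolds with small eigenvalue of the Dirac operator, \emph{Math. Ann.} \textbf{295} (1993), 565--574.

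\bibitem{fujita} Fujita T., On polarized manifolds whose adjoint bundles are not semipositive, in Algebraic Geometry, Sendai, 1985, \emph{Adv. Stud. Pure Math.} \textbf{10} (1987), 167--178.

\bibitem{gallot} Gallot S., \'Equations diff\'erentielles caract\'eristiques de la sph\`ere, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{12} (1979), 235--267.

\bibitem{hm} Herzlich M., Moroianu A., Generalized Killing spinors and conformal eigenvalue estimates for $\mathrm{Spin}^c$ manifolds, \emph{Ann. Global Anal. Geom.} \textbf{17} (1999), 341--370.

\bibitem{hij} Hijazi O., Eigenvalues of the Dirac operator on compact K\"ahler manifolds, \emph{Comm. Math. Phys.} \textbf{160} (1994), 563--579.

\bibitem{hmu} Hijazi O., Montiel S., Urbano F., $\mathrm{Spin}^c$ geometry of K\"ahler manifolds and the Hodge Laplacian on minimal Lagrangian submanifolds, \emph{Math. Z.} \textbf{253} (2006), 821--853.

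\bibitem{k86} Kirchberg K.-D., An estimation for the first eigenvalue of the Dirac operator on closed K\"ahler manifolds of positive scalar curvature, \emph{Ann. Global Anal. Geom.} \textbf{4} (1986), 291--325.

\bibitem{k90} Kirchberg K.-D., The first eigenvalue of the Dirac operator on K\"ahler manifolds, \emph{J. Geom. Phys.} \textbf{7} (1990), 449--468.

\bibitem{k10} Kirchberg K.-D., Eigenvalue estimates for the Dirac operator on K\"ahler--Einstein manifolds of even complex dimension, \emph{Ann. Global Anal. Geom.} \textbf{38} (2010), 273--284.

\bibitem{ko} Kobayashi S., Ochiai T., Characterizations of complex projective spaces and hyperquadrics, \emph{J. Math. Kyoto Univ.} \textbf{13} (1973), 31--47.

\bibitem{kollar} Koll\'ar J., Rational curves on algebraic varieties, Springer, Berlin, 1996.

\bibitem{lebrun} LeBrun C., Fano manifolds, contact structures, and quaternionic geometry, \emph{Internat. J. Math.} \textbf{6} (1995), 419--437.

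\bibitem{m95} Moroianu A., La premi\`ere valeur propre de l'op\'erateur de Dirac sur les vari\'et\'es k\"ahl\'eriennes compactes, \emph{Comm. Math. Phys.} \textbf{169} (1995), 373--384.

\bibitem{m97} Moroianu A., On Kirchberg's inequality for compact K\"ahler manifolds of even complex dimension, \emph{Ann. Global Anal. Geom.} \textbf{15} (1997), 235--242.

\bibitem{m99} Moroianu A., K\"ahler manifolds with small eigenvalues of the Dirac operator and a conjecture of Lichnerowicz, \emph{Ann. Inst. Fourier} \textbf{49} (1999), 1637--1659.

\bibitem{np} Nakad R., Pilca M., Eigenvalue estimates of the \spc\ Dirac operator and harmonic forms on K\"ahler--Einstein manifolds, \emph{SIGMA} \textbf{11} (2015), 054, arXiv:1502.05252.

\bibitem{ou} Ou W., A characterization of uniruled compact K\"ahler manifolds, arXiv:2501.18088.

\bibitem{pilca} Pilca M., K\"ahlerian twistor spinors, \emph{Math. Z.} \textbf{268} (2011), 223--255.

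\end{thebibliography}
\end{document}
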